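\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{frontmatter}

\title{A short proof of sub-Strauss blowup for the wave equation with scale invariant damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Tu and Lin. For the semilinear wave equation with damping $\frac{\mu}{1+t}u_t$, any $\mu>0$ and $1<p<p_S(n+\mu)$, nonnegative data of size $\varepsilon$ have lifespan at most $C\varepsilon^{-2p(p-1)/\gamma(p,n+\mu)}$. The shift from $n$ to $n+\mu$ is obtained by completing a square. The proof needs no solution of the conjugate equation, and hence no modified Bessel function $K_\nu$, hypergeometric function or WKB approximation. It uses neither iteration nor a lemma of Kato type.
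\end{abstract}

\end{frontmatter}

\section{Introduction and Main result}

This note deals with the Cauchy problem
\begin{equation}\label{main}
\left\{
\begin{array}{ll}
u_{tt}-\Delta u+\frac{\mu}{1+t}u_t=|u|^p, &(x,t)\in\R^n\times[0,T),\\
u(x,0)=\varepsilon f(x),\quad u_t(x,0)=\varepsilon g(x), &x\in\R^n,
\end{array}
\right.
\end{equation}
with $\mu>0$, $p>1$ and $\varepsilon>0$. For real $d>1$ put
$$\gamma(p,d):=2+(d+1)p-(d-1)p^2 .$$
The Strauss exponent $p_S(d)$ is the positive zero of $\gamma(\cdot,d)$, so $\gamma(p,d)>0$ for $1<p<p_S(d)$.

Blowup for \eqref{main} in a range of Fujita type is due to Wakasugi \cite{W}. A shifted Strauss exponent was found for $\mu=2$ by D'Abbicco, Lucente and Reissig \cite{DLR}. Under upper bounds on $\mu$ and lower bounds on $p$, Lai, Takamura and Wakasa \cite{LTW} reached $p<p_S(n+2\mu)$, and Ikeda and Sobajima \cite{IS} reached $p\le p_S(n+\mu)$ by means of hypergeometric functions. Tu and Lin \cite{TL} then proved Theorem \ref{thm} below. They solve the conjugate equation
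\begin{equation}\label{conj}
\psi_{tt}-\Delta\psi-\Big(\frac{\mu}{1+t}\psi\Big)_t=0
\end{equation}
in terms of $K_{(\mu-1)/2}$, deduce a lower bound for $\int|u|^pdx$, and insert it into the iteration scheme of Lai and Takamura \cite{LT}. The theorem was extended to equations with a mass term by Palmieri and Tu \cite{PT} and by Lai, Schiavone and Takamura \cite{LST}. In the latter paper the iteration is organized as a lemma of Kato type.

The shortest approach to such results known to us is the test function method of Ikeda, Sobajima and Wakasa \cite{ISW}. It replaces the iteration by a cut-off argument in the manner of Mitidieri and Pohozaev \cite{MP} and Zhang \cite{Z}. It still requires a special solution of the linear or conjugate equation, with asymptotics for that solution and its time derivative, and with sign information at $t=0$. Sobajima, Tsutaya and Wakasugi \cite{STW} obtain these from the WKB approximation, for variable speed and integrable damping. Fan, Lai and Takamura \cite{FLT} obtain them from Bessel functions, for the damping $\frac{\mu}{t}u_t$. There are also elementary multiplier arguments that avoid this step, such as the one of do Nascimento and Palmieri \cite[Section 3]{NP}. For \eqref{main}, however, that argument gives the decay factor $t^{-\mu}$ where $t^{-\mu/2}$ is needed, and this corresponds to the shift $n+2\mu$.

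Our contribution is to remove this step without any loss. The weighted average $F$ of Yordanov and Zhang \cite{YZ}, taken without its time factor, satisfies $F''+\frac{\mu}{1+t}F'\ge F$. Completing a square shows that
$$(1+t)^{\mu}e^{-2t}F(t)F'(t)\quad\text{is nondecreasing.}$$
Since this quantity is quadratic in $F$, the multiplier $(1+t)^\mu$ costs only $t^{-\mu/2}$ in the lower bound for $F$. The closest computation we know is in \cite[Section 3]{STW}. There the same kind of product, without the factor $e^{-2t}$, is used to fix the sign of a special solution on a bounded interval, while the size of that solution comes from WKB. The other two ingredients of our proof are known: the weight and its estimate \eqref{weight} are from \cite{YZ}, and Section 3 is a variant of the cut-off argument of \cite{ISW,MP,Z}. Both are proved in full below.

We use the same notion of solution as \cite{TL}.

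\begin{defn}
An energy solution of \eqref{main} on $[0,T)$ is a function
$$u\in C([0,T),H^1(\R^n))\cap C^1([0,T),L^2(\R^n))\cap L^p_{loc}(\R^n\times[0,T))$$
with $u(\cdot,0)=\varepsilon f$ and $u_t(\cdot,0)=\varepsilon g$ such that
\begin{equation}\label{def}
\begin{aligned}
\int_{\R^n}u_t\phi\,dx\,\bigg|_0^t
&+\int_0^t\!\!\int_{\R^n}\Big(-u_t\phi_t+\nabla u\cdot\nabla\phi+\frac{\mu}{1+s}u_t\phi\Big)dx\,ds\\
&=\int_0^t\!\!\int_{\R^n}|u|^p\phi\,dx\,ds
\end{aligned}
\end{equation}
for all $\phi\in C_0^\infty(\R^n\times[0,T))$ and $t\in[0,T)$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{TL}}]\label{thm}
Let $n\ge2$, $\mu>0$, $1<p<p_S(n+\mu)$ and $R\ge1$. Let $f\in H^1(\R^n)$ and $g\in L^2(\R^n)$ be nonnegative, neither being identically zero. There is a constant $C=C(f,g,n,p,\mu,R)$ with the following property. If $0<\varepsilon\le1$ and $u$ is an energy solution of \eqref{main} on $[0,T)$ with
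\begin{equation}\label{supp}
\operatorname{supp}u\subset\{(x,t):|x|\le t+R\},
\end{equation}
then
$$T\le C\varepsilon^{-2p(p-1)/\gamma(p,n+\mu)}.$$
\end{thm}

Throughout, $p'=p/(p-1)$. The letters $c$ and $C$ denote positive constants that depend only on $f,g,n,p,\mu,R$ and may change from line to line.

\section{Preliminaries}

Let $u$ be as in Theorem \ref{thm}, and let $h\in C^\infty(\R^n)$. By \eqref{supp}, the function $H(t):=\int u(x,t)h(x)\,dx$ is well defined and belongs to $C^1([0,T))$. In \eqref{def}, take $\phi(x,s)$ equal to $h(x)$ near $\{|x|\le t+R\}\times[0,t]$. An integration by parts in $x$ gives
$$H'(t)-H'(0)+\int_0^t\frac{\mu H'(s)}{1+s}\,ds=\int_0^t\!\!\int_{\R^n}\big(u\,\Delta h+|u|^ph\big)\,dx\,ds .$$
Hence $H'$ is locally absolutely continuous on $[0,T)$, and almost everywhere
\begin{equation}\label{ode}
H''+\frac{\mu}{1+t}H'=\int_{\R^n}\big(u\,\Delta h+|u|^ph\big)\,dx .
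\end{equation}
We shall use \eqref{ode} twice. The first use gives the lower bound of \cite[Lemma 2.1]{TL}.

\begin{lem}\label{lem}
For $1\le t<T$,
$$\int_{\R^n}|u(x,t)|^p\,dx\ge c\,\varepsilon^p\,t^{\,n-1-\frac{n+\mu-1}{2}p}.$$
\end{lem}

The weight needed for the proof is
$$\varphi(x):=\int_{\mathbb{S}^{n-1}}\cosh(x\cdot\omega)\,d\omega .$$
It is positive, radial and increasing in $|x|$, and it satisfies $\Delta\varphi=\varphi$ and $|\nabla\varphi|\le\varphi$. Let $M(r)$ be its value on $|x|=r$. Since $\cos\theta\le1-2\theta^2/\pi^2$ and $\sin\theta\le\theta$ on $[0,\pi]$,
\begin{align*}
M(r)&=|\mathbb{S}^{n-2}|\int_0^\pi e^{r\cos\theta}\sin^{n-2}\theta\,d\theta\\
&\le Ce^r\int_0^\infty e^{-2r\theta^2/\pi^2}\theta^{n-2}\,d\theta= Cr^{-\frac{n-1}{2}}e^r .
\end{align*}
The divergence theorem and $|\nabla\varphi|\le\varphi$ then yield
\begin{equation}\label{weight}
\begin{aligned}
\int_{|x|\le r}\varphi^{p'}dx&\le M(r)^{p'-1}\int_{|x|\le r}\Delta\varphi\,dx\\
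&\le Cr^{n-1}M(r)^{p'}\le Cr^{(n-1)(1-\frac{p'}{2})}e^{p'r}.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem}]
Set
$$F(t):=\int_{\R^n}u(x,t)\varphi(x)\,dx,\qquad Q(t):=(1+t)^\mu e^{-2t}F(t)F'(t).$$
The assumptions on the data give $F(0)>0$ and
$$Q(0)=\varepsilon^2\int_{\R^n} f\varphi\,dx\int_{\R^n} g\varphi\,dx=c\,\varepsilon^2>0.$$
By \eqref{ode} with $h=\varphi$ we have $F''+\frac{\mu}{1+t}F'\ge F$. So, as long as $F\ge0$, we have almost everywhere
\begin{equation}\label{square}
\frac{e^{2t}\,Q'}{(1+t)^\mu}=F\Big(F''+\frac{\mu}{1+t}F'\Big)-2FF'+(F')^2\ge(F-F')^2\ge0 .
\end{equation}
Up to the first zero of $F$ we therefore have $Q\ge Q(0)$, which means
$$(F^2)'(t)\ge c\,\varepsilon^2e^{2t}(1+t)^{-\mu}.$$
In particular $F^2$ increases, so $F$ has no zero and this inequality holds on all of $[0,T)$. Integrating it over $[t-1,t]$ and taking the square root, we get
\begin{equation}\label{F}
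F(t)\ge c\,\varepsilon\,e^t\,t^{-\mu/2}\qquad(1\le t<T).
\end{equation}
On the other hand, H\"older's inequality and \eqref{weight} with $r=t+R$ give, for $t\ge1$,
$$F(t)^p\le\Big(\int_{|x|\le t+R}\varphi^{p'}dx\Big)^{p-1}\int_{\R^n}|u|^pdx\le C\,t^{(n-1)(\frac p2-1)}e^{pt}\int_{\R^n}|u|^pdx .$$
The lemma follows from this and \eqref{F}.
\end{proof}

\section{Proof of Main Theorem}

We compare Lemma \ref{lem} with an upper bound for the integral of $|u|^p$ over a time interval $[\tau,2\tau]$. This upper bound does not involve the data.

\begin{proof}[Proof of Theorem \ref{thm}]
Since $\varepsilon\le1$, we may assume $T>2$. Fix $1\le\tau<T/2$. For $\tau\le t\le2\tau$ put
$$\eta(t):=\Big(\frac t\tau-1\Big)\Big(2-\frac t\tau\Big),\qquad\chi(t):=\eta(t)^{2p'},$$
and let
$$I:=\int_\tau^{2\tau}\!\!\int_{\R^n}|u|^p\chi\,dx\,dt .$$
This integral is finite by \eqref{supp}, because $u\in L^p_{loc}$. As $2p'>2$, the function $\chi$ is $C^2$, and $\chi$ and $\chi'$ vanish at both endpoints. From $0\le\eta\le1$, $|\eta'|\le\tau^{-1}$ and $|\eta''|=2\tau^{-2}$ we get
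$$\Big|\chi''-\Big(\frac{\mu\chi}{1+t}\Big)'\Big|\le C\tau^{-2}\eta^{2p'-2}=C\tau^{-2}\chi^{1/p}.$$
Take $h=1$ in \eqref{ode}, multiply by $\chi$ and integrate by parts. The part of $\operatorname{supp}u$ with $\tau\le t\le2\tau$ has measure at most $C\tau^{n+1}$, so H\"older's inequality gives
$$I=\int_\tau^{2\tau}\!\!\int_{\R^n}u\,\Big\{\chi''-\Big(\frac{\mu\chi}{1+t}\Big)'\Big\}\,dx\,dt\le C\tau^{-2+\frac{n+1}{p'}}I^{1/p}.$$
Thus
\begin{equation}\label{upper}
I\le C\tau^{n+1-2p'}.
\end{equation}
Since $\int_\tau^{2\tau}\chi\,dt=c\,\tau$, Lemma \ref{lem} gives
\begin{equation}\label{lower}
I\ge c\,\varepsilon^p\,\tau^{\,n-\frac{n+\mu-1}{2}p}.
\end{equation}
The exponent of $\tau$ in \eqref{lower} exceeds the one in \eqref{upper} by
$$\frac{p+1}{p-1}-\frac{n+\mu-1}{2}\,p=\frac{\gamma(p,n+\mu)}{2(p-1)}>0 .$$
Therefore $\tau\le C\varepsilon^{-2p(p-1)/\gamma(p,n+\mu)}$. As $\tau\in[1,T/2)$ was arbitrary, $T$ is finite and obeys the stated bound.
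\end{proof}

The following two extensions are not needed for Theorem \ref{thm}.

\begin{rem}
One of $f$ and $g$ may be identically zero. In that case $F$ is still positive for small $t>0$. As long as $F\ge0$ we have $((1+t)^\mu F')'\ge F\ge0$. Hence $F$ is nondecreasing and positive on $(0,T)$, and
$$(1+t)^\mu F'(t)\ge F'(0)+tF(0).$$
It follows that $F(1)\ge c\,\varepsilon$ and $F'(1)\ge c\,\varepsilon$. By \eqref{square}, $Q(t)\ge Q(1)\ge c\,\varepsilon^2$ for $t\ge1$. The rest of the proof applies with $t\ge2$ and $\tau\ge2$.
\end{rem}

\begin{rem}
The exact form of the damping is unimportant. Replace $\frac{\mu}{1+t}$ by any measurable $b(t)$ with $0\le b(t)\le\frac{\mu}{1+t}$, let $p>1$, and put $m(t):=\exp\int_0^tb(s)\,ds$. With $Q=me^{-2t}FF'$, the computation \eqref{square} gives $F\ge c\,\varepsilon e^tm^{-1/2}$ for $t\ge1$. In the proof of \eqref{upper}, multiply by $m\chi$ instead of $\chi$. On $[\tau,2\tau]$ we have
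$$|(m\chi')'|=m\,|\chi''+b\chi'|\le Cm\,\tau^{-2}\chi^{1/p},\qquad m(\tau)\le m\le2^\mu m(\tau),$$
so \eqref{upper} is unchanged. We conclude that
$$\varepsilon\,\tau^{\frac{\gamma(p,n)}{2p(p-1)}}\le C\,m(\tau)^{1/2}\qquad(1\le\tau<T/2).$$
For the coefficients with iterated logarithms studied in \cite{NP}, Theorem 2.1 of that paper gives the corresponding lifespan bound with $m$ in place of $m^{1/2}$.
\end{rem}

\end{document}
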